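\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tlie}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title[Restricted limits via skew Howe duality]{Restricted limits of orthogonal minimal affinizations via skew Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small
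\begin{minipage}{350pt}
{\bf Abstract:} We give a short proof of Moura's description of the restricted limits of minimal affinizations for orthogonal Lie algebras, and of the resulting character formulas. The proof applies to every highest weight whose support lies on a path of the Dynkin diagram, a generality first reached by Naoi. We realize the restricted limit in an exterior algebra and compute its multiplicities by skew Howe duality. Neither Demazure modules nor $q$-characters are used.
\end{minipage}}

\section*{Introduction}

Let $\lie g$ be a complex simple Lie algebra and $U_q(\tlie g)$ its quantum loop algebra. Outside type $A$, the action of $U_q(\lie g)$ on a simple module $V_q(\lambda)$ rarely extends to $U_q(\tlie g)$. The minimal affinizations of Chari \cite{C1} are the smallest simple $U_q(\tlie g)$-modules $V_q(\bl)$ with highest weight $\lambda$. Setting $q=1$ and moving the spectral parameter to the origin turns such a module into a module $L(\bl)$ for the current algebra $\lie g[t]$. This is the restricted (or graded) limit, and it has the same character as $V_q(\bl)$.

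Moura \cite{M} conjectured two descriptions of $L(\bl)$ when the support of $\lambda$ lies on a path of the Dynkin diagram. One is a module $M(\lambda)$ with an explicit presentation. The other is a cyclic submodule $T(\lambda)$ of a tensor product of restricted Kirillov--Reshetikhin modules. His main theorem states that
$$T(\lambda)\cong M(\lambda)\cong L(\bl),$$
and gives the $\lie g$-structure of this module, in three cases. In type $B_n$ the support lies in $\{1,2,3,n\}$, with $\lambda(h_n)\le1$ if $n>3$. In type $D_n$ it either consists of non-spin nodes among $1,2,3$ and at most one spin node, or lies in $\{n-2,n-1,n\}$. The proof uses the structure of all Kirillov--Reshetikhin modules \cite{C2,CM}, the Frenkel--Mukhin algorithm, and computations with monomials which depend on the modules being multiplicity free.

Naoi \cite{N1,N2} proved the conjecture for all orthogonal algebras. He identifies $L(\bl)$ with a generalized Demazure module for the affine Lie algebra, whose defining relations he determines by induction along a reduced word. In type $B$ he also uses $q$-characters. A formula for the multiplicities in terms of Littlewood--Richardson coefficients was proposed by Chari and Kleber \cite{CK}. Under restrictions at the spin nodes, it was obtained by combining Naoi's theorems with results of Chari and Greenstein \cite{CG} and an identity of Sam \cite{S}.

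We give one short argument which yields both the isomorphisms and the multiplicities. Let $\lie g$ be orthogonal and write $\lambda=\nu+\sigma$, where $\nu$ is a partition and $\sigma$ is supported on the spin nodes (see \S\ref{ss:classical}). We prove Moura's conjecture for $\lie g$ and show that the graded pieces of $M(\lambda)$ are
\begin{equation*}\tag{1}
M(\lambda)[s]\cong\bigoplus_{\rho,\eta}V(\rho+\sigma)^{\oplus c^{\nu}_{\rho\eta}}.
\end{equation*}
Here $\rho$ runs over all partitions, $\eta$ runs over the partitions of $2s$ with columns of even length, and $c^\nu_{\rho\eta}$ is the Littlewood--Richardson coefficient. Moura's character formulas are the cases where $\nu$ has at most three rows or is a rectangle.

As in \cite{CM,M}, we place $L(\bl)$ between a module given by relations and a submodule of a tensor product. Two arguments make this short. The first concerns the tensor product. Its factors are, apart from $V(\sigma)$, the small modules of \cite{CM}, one for each column of $\nu$. We view their product as an exterior algebra on which $\lie g\otimes t$ acts by contractions, weighted by a symmetric matrix $z$. A triangular change of basis fixes the line through the generator and makes $z$ generic. One convenient choice of $z$ then shows that every constituent allowed by the relations occurs (Proposition \ref{p:contract}). This replaces the theory of Demazure modules. The second argument proves the relations in $V_q(\bl)$ by cancelling a pole against a zero in one rational function (Lemma \ref{l:qrel}). This replaces $q$-characters and evaluation maps.

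Besides the existence of classical limits, we quote three facts about $U_q(\tlie g)$, all of which are also inputs to \cite{M}. They are the list of Drinfeld polynomials of minimal affinizations, the cyclicity of ordered tensor products of fundamental modules, and the dimensions of the modules attached to a single column. The density statement in the first argument is the classical Cholesky factorization. The rank one computation in the second is familiar from work on $q$-characters \cite{FM,MY}. Skew Howe duality has recently been applied to local Weyl modules in type $A$ \cite{CHNT}. What is new here is the proof, not the isomorphisms.

The same proof gives Moura's second formula, for the regular minimal affinizations of type $D_4$. The further claim in \cite{M} that two families of irregular affinizations of type $D_4$ are equivalent was shown to be false in \cite{MP}, and we do not consider it.

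Sections \ref{s:algs} and \ref{s:reps} fix notation and state the quoted results. Section \ref{s:min} contains the definitions of $M(\lambda)$ and $T(\lambda)$ and the main theorem. The quantum part of the proof is in Section \ref{s:rel}. Section \ref{s:char} contains the classical part, the closed formulas, and the case of multiple minimal affinizations.

\section{Classical and quantum loop algebras}\label{s:algs}

\subsection{Orthogonal algebras}\label{ss:classical}

Let $\lie g=\lie{so}(\V)=\lie n^-\oplus\lie h\oplus\lie n^+$ be of type $B_n$, $n\ge2$, or $D_n$, $n\ge4$, and let $I=\{1,\dots,n\}$. The nonzero weights of $\V$ are $\pm\epsilon_i$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, together with $\alpha_n=\epsilon_n$ in type $B$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$ in type $D$. The spin nodes are $n$ in type $B$ and $n-1,n$ in type $D$. We write $h_i,\omega_i,R^+,P^+$ for the simple coroots, fundamental weights, positive roots and dominant weights, and $c_{ij}=\alpha_j(h_i)$. Choose root vectors $x^\pm_\alpha$ and put $x^\pm_{\alpha,r}=x_\alpha^\pm\otimes t^r$. For $\lambda\in P^+$ we always write $m_i=\lambda(h_i)$ and $\supp(\lambda)=\{i:m_i\ne0\}$. The simple $\lie g$-module $V(\lambda)$ is regarded as a $\lie g[t]$-module on which $t\lie g[t]$ acts by zero.

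For a nonempty connected $J\subseteq I$, the sum $\alpha_J=\sum_{j\in J}\alpha_j$ is a root. We call $J$ a \emph{path} if it contains no subdiagram of type $D_4$.

Throughout, we put
$$k=n\ \text{ in type }B,\qquad k=n-2\ \text{ in type }D.$$
The one exception is \S\ref{ss:mult}, where $k=n-1$ in type $D$. We allow this value in the present subsection, in Definition \ref{d:N} and in \S\S\ref{ss:ext}--\ref{ss:count}. Set
$$\Phi=\{\epsilon_i+\epsilon_j:1\le i<j\le k\}.$$
Then $R^+\setminus\Phi$ is the set of all the roots $\alpha_J$. In the exceptional case it is the set of those $\alpha_J$ for which $J$ does not contain both spin nodes.

Let $\varpi_l=\epsilon_1+\dots+\epsilon_l$ for $0\le l\le k$. Thus $\varpi_l=\omega_l$ if $l$ is a non-spin node, $\varpi_n=2\omega_n$ in type $B$, and $\varpi_{n-1}=\omega_{n-1}+\omega_n$ in type $D$. We identify a partition $\rho$ having at most $k$ parts with the weight $\sum\rho_i\epsilon_i$. Every $\lambda\in P^+$ can be written as
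\begin{equation}\label{e:split}
\lambda=\nu+\sigma,\qquad \nu=p_1\varpi_1+\dots+p_k\varpi_k,\qquad\sigma\in P^+,
\end{equation}
with the integers $p_l\ge0$ as large as possible. Then $\sigma$ is supported on the spin nodes. It equals $0$ or $\omega_n$ in type $B$, and it is supported on at most one node in the exceptional case. Evaluation on the simple coroots therefore shows that, for $\rho\in\Z\epsilon_1+\dots+\Z\epsilon_k$,
\begin{equation}\label{e:dom}
\rho+\sigma\in P^+\quad\Longleftrightarrow\quad\rho_1\ge\dots\ge\rho_k\ge0.
\end{equation}

\subsection{Quantum algebras}

Let $q$ be an indeterminate. Put $q_i=q^2$ if $\lie g$ is of type $B$ and $i<n$, and $q_i=q$ otherwise. The $\C(q)$-algebra $U_q(\tlie g)$ has Drinfeld generators $x^\pm_{i,r}$, $K_i^{\pm1}$, $h_{i,s}$ ($s\ne0$) and a corresponding triangular decomposition \cite{CP1}. We abbreviate $x^-_{i,0}$ to $x_i^-$ and set
$$\psi_i^\pm(u)=\sum_{r\in\Z}\psi^\pm_{i,r}u^r=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{s\ge1}h_{i,\pm s}u^{\pm s}\Big).$$
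The $K_i$ and $h_{i,s}$ commute. The other relations that we use are
\begin{gather*}
K_jx^-_{i,r}K_j^{-1}=q_j^{-c_{ji}}x^-_{i,r},\qquad
[h_{j,s},x^-_{i,r}]=-\frac{q_j^{sc_{ji}}-q_j^{-sc_{ji}}}{s(q_j-q_j^{-1})}\,x^-_{i,r+s},\\
[x^+_{i,s},x^-_{j,r}]=\delta_{ij}\frac{\psi^+_{j,r+s}-\psi^-_{j,r+s}}{q_j-q_j^{-1}},\qquad
[x^-_{i,s},x^-_{j,r}]=0\ \text{ if }c_{ij}=0.
\end{gather*}
By an \emph{eigenvector} we mean a common eigenvector of all the $K_j$ and $h_{j,s}$, and we allow it to be zero.

\begin{lem}\label{l:shift}
Let $w$ be an eigenvector. Suppose that $b\in\C(q)^\times$ and $x^-_{i,r}w=b^rx_i^-w$ for all $r\in\Z$. Then $x_i^-w$ is an eigenvector. In passing from $w$ to $x_i^-w$, the eigenvalues of $\psi_j^+(u)$ and $\psi_j^-(u)$ are multiplied by the expansions at $0$ and at $\infty$ of
$$\frac{\kappa-bu}{1-\kappa bu},\qquad\kappa=q_j^{-c_{ji}}.$$
\end{lem}

\begin{proof}
The eigenvalue of $K_j$ is multiplied by $\kappa$, and that of $(q_j-q_j^{-1})h_{j,s}$ increases by $(\kappa^s-\kappa^{-s})b^s/s$. Now exponentiate.
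\end{proof}

\section{Finite-dimensional modules}\label{s:reps}

\subsection{General linear groups}\label{ss:gl}

Let $E$ and $W$ be finite-dimensional complex vector spaces. We write $S_\rho E$ for the Schur module of a partition $\rho$, and $\rho'$ for the transposed partition. A $GL(E)$-module is \emph{polynomial} if it is a direct sum of Schur modules. We use Pieri's rule and the following classical facts \cite{H,Mac}.
\begin{enumerate}
\item[(a)] $S_\rho E$ is a direct summand of $E^{\otimes|\rho|}$.
\item[(b)] $\Lambda(E\otimes W)\cong\bigoplus_\rho S_\rho E\otimes S_{\rho'}W$ as $GL(E)\times GL(W)$-modules (skew Howe duality).
\item[(c)] $S^s(\Lambda^2E)\cong\bigoplus_\eta S_\eta E$, where $\eta$ runs over the partitions of $2s$ with columns of even length.
\end{enumerate}

\subsection{Loop algebras}

Let $\bl=(\bl_i(u))_{i\in I}$ be a tuple of polynomials over $\C(q)$ with constant term $1$. Its weight is $\lambda=\sum\deg(\bl_i)\omega_i$. The simple finite-dimensional module $V_q(\bl)$ is generated by a top vector $v$ which is killed by all $x^+_{i,r}$, and on which $\psi_i^\pm(u)$ act by the two expansions of $q_i^{m_i}\bl_i(q_i^{-1}u)/\bl_i(q_iu)$.

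Let $\bo_{i,c}$ be the tuple with $1-cu$ in place $i$ and $1$ elsewhere, and put $\bo_{i,c,m}=\prod_{j=0}^{m-1}\bo_{i,cq_i^{m-1-2j}}$. If
\begin{equation}\label{e:strings}
\bl=\prod_{i\in I}\bo_{i,a_i,m_i},\qquad a_i\in\C(q)^\times,
\end{equation}
then $\psi_i^\pm(u)$ act on $v$ by the expansions of
\begin{equation}\label{e:top}
q_i^{m_i}\,\frac{1-a_iq_i^{-m_i}u}{1-a_iq_i^{m_i}u}.
\end{equation}

\begin{thm}[\cite{C3,K,VV}]\label{t:cyclic}
Let $a\in\C^\times$ and $r_1,\dots,r_p\in\Z$. In $V_q(\bo_{i_1,aq^{r_1}})\otimes\dots\otimes V_q(\bo_{i_p,aq^{r_p}})$, the product of the top vectors generates the whole module if $r_1\ge\dots\ge r_p$. It generates a simple submodule, isomorphic to $V_q(\prod_j\bo_{i_j,aq^{r_j}})$, if $r_1\le\dots\le r_p$.\qed
\end{thm}

The second statement is the dual of the first. The opposite convention for the coproduct exchanges the two orders, which would make no difference below.

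\begin{prop}[\cite{C2}]\label{p:columns}
Let $\bmu=\bo_{l,c}$ with $l$ a non-spin node, or let $\lie g$ be of type $B$, $l=n$ and $\bmu=\bo_{n,c,2}$. Then $V_q(\bmu)\cong\bigoplus_{0\le s\le l/2}V_q(\varpi_{l-2s})$ over $U_q(\lie g)$. In particular, $\dim V_q(\bmu)=\sum_{s\ge0}\dim\Lambda^{l-2s}\V$.\qed
\end{prop}

\subsection{Classical limits}\label{ss:limits}

The following facts are standard; see \cite{CP1,CP4} and \cite[\S2]{C2}. Let $\A=\C[q,q^{-1}]$. The $K_i^{\pm1}$ and the divided powers of the $x^\pm_{i,r}$ generate a Hopf $\A$-subalgebra $U_\A$ of $U_q(\tlie g)$. Setting $q=1$ and $K_i=1$ in $U_\A$ gives the Hopf algebra $U(\lie g[t,t^{-1}])$.

Fix $a\in\C^\times$, and let $\bl$ be a product of factors $\bo_{i,aq^r}$ with $r\in\Z$. We call $r$ the \emph{exponent} of the factor. Then $U_\A v$ is an $\A$-lattice in $V_q(\bl)$. Its reduction modulo $q-1$ is a $\lie g[t,t^{-1}]$-module with the same character as $V_q(\bl)$. The \emph{restricted limit} $L(\bl)$ is this space with $x\otimes f(t)\in\lie g[t]$ acting as $x\otimes f(t-a)$. It is generated over $\lie g[t]$ by the image of $v$, again denoted by $v$, and
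\begin{equation}\label{e:hw}
\lie n^+[t]v=0,\qquad(h\otimes t^r)v=\delta_{r,0}\lambda(h)v,\qquad(x^-_{\alpha_i})^{m_i+1}v=0
\end{equation}
for $h\in\lie h$, $r\ge0$ and $i\in I$.

Our cyclic $\lie g[t]$-modules come with chosen generators, and $X\onto Y$ denotes a map taking generator to generator. We write $X\odot Y$ for the submodule of $X\otimes Y$ generated by the product of the generators. This operation is associative, commutative and compatible with $\onto$. Also, $V(\mu)\odot V(\mu')\cong V(\mu+\mu')$.

\section{Minimal affinizations}\label{s:min}

\subsection{Drinfeld polynomials}

Let $\bl$ be as in \eqref{e:strings}; note that $a_i$ may be chosen freely when $m_i=0$. We call $\bl$ \emph{monotonic} on a path $J$ if, for some such choice and one of the two orientations of $J$,
\begin{equation}\label{e:link}
a_jq_j^{-m_j}=q_j^{-c_{ji}}\,a_iq_i^{m_i}\qquad\text{whenever $j$ immediately follows $i$ in $J$.}
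\end{equation}
We need only the following property of minimal affinizations. The normalization is that of \cite{M}.

\begin{thm}[\cite{C1,CP2,CP3}]\label{t:class}
If $\supp(\lambda)$ lies in a path $J$ and $V_q(\bl)$ is a minimal affinization of $V_q(\lambda)$, then $\bl$ has the form \eqref{e:strings} and is monotonic on $J$.\qed
\end{thm}

As in \cite{M}, let $\mathcal P_\A^{++}$ be the set of tuples with coefficients in $\A$ and leading coefficients in $\A^\times$. If $\bl$ in Theorem \ref{t:class} belongs to $\mathcal P_\A^{++}$, then all the $a_i$ may be taken in $aq^\Z$ for a single $a\in\C^\times$. Hence $L(\bl)$ is defined.

\subsection{The main theorem}

\begin{defn}[\cite{CM,M}]
The $\lie g[t]$-module $M(m\omega_i)$ is generated by a vector $v$ subject to \eqref{e:hw} for the weight $m\omega_i$ and to $x^-_{\alpha_i,1}v=0$. For $\lambda\in P^+$, the module $M(\lambda)$ is generated by $v$ subject to \eqref{e:hw} and to those relations $x^-_{\alpha,r}v=0$ ($\alpha\in R^+$, $r\ge0$) which hold in $M(m_i\omega_i)$ for every $i\in I$. Finally,
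$$T(\lambda)=M(m_1\omega_1)\odot\dots\odot M(m_n\omega_n).$$
\end{defn}

These modules are graded by the degree in $t$, and $X[s]$ denotes the piece of degree $s$ of a graded module $X$. The definitions give $M(\lambda)\onto T(\lambda)$.

\begin{thm}\label{t:main}
Let $\lie g$ be orthogonal and let $\lambda=\nu+\sigma\in P^+$ be as in \eqref{e:split}.
\begin{enumerate}
\item[(a)] $M(\lambda)\cong T(\lambda)$, and the $\lie g$-modules $M(\lambda)[s]$ are given by formula (1).
\item[(b)] If $\supp(\lambda)$ lies in a path, $\bl\in\mathcal P_\A^{++}$, and $V_q(\bl)$ is a minimal affinization of $V_q(\lambda)$, then $L(\bl)\cong M(\lambda)$.
\end{enumerate}
\end{thm}

The proof is completed in \S\ref{ss:proof}. It compares all three modules with the following one.

\begin{defn}\label{d:N}
The $\lie g[t]$-module $N(\lambda)$ is generated by $v$ subject to \eqref{e:hw} and to $x^-_{\alpha,1}v=0$ for $\alpha\in R^+\setminus\Phi$.
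\end{defn}

\section{Relations and tensor products}\label{s:rel}

\subsection{Reduction to the support}

\begin{lem}\label{l:support}
Let $v$ satisfy \eqref{e:hw}, and let $J\supseteq\supp(\lambda)$ be connected. If $x^-_{\alpha_{J'},1}v=0$ for all connected $J'\subseteq J$, then the same holds for all connected $J'\subseteq I$.
\end{lem}

\begin{proof}
The annihilator of $v$ in $\lie g[t]$ is a subalgebra containing $\lie h\otimes t$ and the $x^-_{\alpha_j}$ with $j\notin J$. If $J'\cap J=\emptyset$, it contains $x^-_{\alpha_{J'}}$, and hence $x^-_{\alpha_{J'},1}$. Otherwise $J'\cap J$ is connected. Up to a nonzero scalar, $x^-_{\alpha_{J'},1}$ is then obtained from $x^-_{\alpha_{J'\cap J},1}$ by taking brackets with the $x^-_{\alpha_j}$, $j\in J'\setminus J$, in a suitable order.
\end{proof}

Applying the lemma to each $M(m_i\omega_i)$, with $J=\{i\}$, we obtain
\begin{equation}\label{e:NMT}
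N(\lambda)\onto M(\lambda)\onto T(\lambda).
\end{equation}

\subsection{Relations along a path}

In this subsection $\bl$ is monotonic on a path $J$. We rename the nodes of $J$ as $1,\dots,p$, following the orientation in \eqref{e:link}. Let $v$ be the top vector of $V_q(\bl)$, and put
$$b_j=a_jq_j^{m_j},\qquad v_{i,j}=x^-_{j-1}\cdots x^-_{i+1}x^-_iv\qquad(1\le i\le j\le p),$$
so that $v_{j,j}=v$.

\begin{lem}\label{l:qrel}
We have $(x^-_{j,r+1}-b_jx^-_{j,r})v_{i,j}=0$ for all $i\le j$ and $r\in\Z$.
\end{lem}

\begin{proof}
Write $y=x^-_{j,r+1}-b_jx^-_{j,r}$ and use induction on $j-i$. The induction hypothesis gives $x^-_{l,s}v_{i,l}=b_l^sv_{i,l+1}$ for $i\le l<j$ and all $s$. So $v_{i,i},\dots,v_{i,j}$ are eigenvectors, by Lemma \ref{l:shift}. Since $V_q(\bl)$ is simple and $yv_{i,j}$ has weight less than $\lambda$, it suffices to show that every $x^+_{l,s}$ kills $yv_{i,j}$. This is clear unless $l$ is one of $i,\dots,j$.

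Let $i\le l<j$. Then $x^+_{l,s}v_{i,l}=0$, so $x^+_{l,s}x^-_lv_{i,l}$ is a multiple of $v_{i,l}$. Hence $x^+_{l,s}yv_{i,j}$ is a multiple of
$$y\,(x^-_{j-1}\cdots x^-_{l+1})(x^-_{l-1}\cdots x^-_i)v=(x^-_{l-1}\cdots x^-_i)\,yv_{l+1,j},$$
which is zero by induction.

Let $l=j$. Then $(q_j-q_j^{-1})x^+_{j,s}yv_{i,j}$ is the coefficient of $u^{r+s+1}$ in
\begin{equation}\label{e:pole}
(1-b_ju)\big(\psi_j^+(u)-\psi_j^-(u)\big)v_{i,j}.
\end{equation}
By \eqref{e:top} and Lemma \ref{l:shift}, the series $\psi^\pm_j(u)$ act on $v_{i,j}$ by the two expansions of
$$q_j^{m_j}\,\frac{1-a_jq_j^{-m_j}u}{1-b_ju}\cdot\frac{\kappa-b_{j-1}u}{1-\kappa b_{j-1}u},\qquad\kappa=q_j^{-c_{j,j-1}},$$
where the last fraction is absent if $i=j$. Condition \eqref{e:link} says that $a_jq_j^{-m_j}=\kappa b_{j-1}$. So this function becomes a polynomial when multiplied by $1-b_ju$. The two expansions of a polynomial agree, and \eqref{e:pole} vanishes.
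\end{proof}

\begin{cor}\label{c:rel}
If all $a_i\in aq^\Z$, then $x^-_{\alpha_{J'},1}v=0$ in $L(\bl)$ for every connected $J'\subseteq J$.
\end{cor}

\begin{proof}
Fix $j$. Put $y_j=x^-_{\alpha_j,1}$ and $y_l=[y_{l+1},x^-_{\alpha_l}]$ for $l<j$, so that $y_l$ is a nonzero multiple of $x^-_{\alpha_l+\dots+\alpha_j,1}$. We show by descending induction on $l$ that
$$y_l\,x^-_{\alpha_{l-1}}\cdots x^-_{\alpha_i}v=0\qquad\text{for all }i\le l.$$
For $l=j$ this is Lemma \ref{l:qrel} with $r=0$, taken at $q=1$. For $l<j$ the left side equals
$$y_{l+1}x^-_{\alpha_l}\cdots x^-_{\alpha_i}v-x^-_{\alpha_l}\cdots x^-_{\alpha_i}y_{l+1}v,$$
and both terms vanish by induction. The case $i=l$ is the corollary.
\end{proof}

\subsection{Tensor products}

\begin{lem}[cf.\ \cite{M}]\label{l:blocks}
Let $\bl$ be a product of factors $\bo_{i,aq^r}$. List the factors in any order with weakly increasing exponents, and cut the list into consecutive blocks with products $\bmu_1,\dots,\bmu_p$. Then
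$$L(\bl)\onto L(\bmu_1)\odot\dots\odot L(\bmu_p).$$
\end{lem}

\begin{proof}
Apply Theorem \ref{t:cyclic} to each block and to the whole list. It shows that the product $v=v_1\otimes\dots\otimes v_p$ of the top vectors generates a copy of $V_q(\bl)$ in $V_q(\bmu_1)\otimes\dots\otimes V_q(\bmu_p)$. Since $U_\A$ is a Hopf subalgebra, $U_\A v\subseteq U_\A v_1\otimes_\A\dots\otimes_\A U_\A v_p$. Reducing this inclusion modulo $q-1$ gives the required map.
\end{proof}

\section{Graded characters of restricted limits}\label{s:char}

\subsection{The exterior algebra}\label{ss:ext}

Identify $\lie g$ with $\Lambda^2\V^*$ as a $\lie g$-module. For $\varphi\in\V^*$ let $\partial_\varphi$ be the odd derivation of $\Lambda\V$ which extends $\varphi$. The operators $\partial_\chi\partial_\varphi$ commute with each other and depend $\lie g$-equivariantly on $\varphi\wedge\chi$. So the $\lie g$-module $\Lambda\V$ becomes a $\lie g[t]$-module if $(\varphi\wedge\chi)\otimes t$ acts by $\partial_\chi\partial_\varphi$ and $t^2\lie g[t]$ acts by zero.

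Let $e_i\in\V$ be a nonzero vector of weight $\epsilon_i$, and let $F_l\subseteq\bigoplus_{s\ge0}\Lambda^{l-2s}\V$ be the submodule generated by $e_1\wedge\dots\wedge e_l$. For $\lambda=\nu+\sigma$ put $d=|\nu|$ and
$$F(\lambda)=F_{\nu'_1}\odot\dots\odot F_{\nu'_d}\odot V(\sigma).$$
The empty columns contribute trivial factors $F_0$. We include them to have enough room in the proof of Proposition \ref{p:contract}.

Let $E$ be the span of $e_1,\dots,e_k$, and let $W$ have basis $w_1,\dots,w_d$. We identify the subspace $(\Lambda E)^{\otimes d}$ of $(\Lambda\V)^{\otimes d}$ with $\Lambda(E\otimes W)$, the $j$th factor corresponding to $E\otimes w_j$. Up to sign, the generator of $F(\lambda)$ is $f\otimes v_\sigma$, where $v_\sigma$ generates $V(\sigma)$ and
$$f=\bigwedge_{i=1}^k\big((e_i\otimes w_1)\wedge\dots\wedge(e_i\otimes w_{\nu_i})\big).$$
This is a $GL(E)$-highest weight vector of weight $\nu$. Let $\gamma_0:S_\nu E\to\Lambda(E\otimes W)$ be the corresponding embedding.

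For $\varphi\in E^*$ let $\partial_{\varphi,i}$ be the odd derivation with $\partial_{\varphi,i}(e\otimes w_j)=\delta_{ij}\varphi(e)$. For a symmetric $d\times d$ matrix $z$, define commuting operators $D_z(x)$, $x\in\Lambda^2E^*$, on $\Lambda(E\otimes W)$ by
$$D_z(\varphi\wedge\chi)=\sum_{i,j}z_{ij}\,\partial_{\chi,j}\partial_{\varphi,i}.$$
For $x\in\lie g$, the element $x\otimes t$ acts on $\Lambda(E\otimes W)$ as $D_1(x|_E)$. Here $1$ is the identity matrix and $x\mapsto x|_E$ is the restriction $\Lambda^2\V^*\to\Lambda^2E^*$.

\subsection{Contractions}

Fix $s\ge0$ and put
$$X_s=S^s(\Lambda^2E^*)\otimes S_\nu E,\qquad H=\mathrm{Hom}_{GL(E)}\big(S_\nu E,\Lambda(E\otimes W)\big).$$
For $z$ symmetric and $\gamma\in H$, define a $GL(E)$-map
$$\Theta(z,\gamma):X_s\to\Lambda(E\otimes W),\qquad x_1\cdots x_s\otimes y\mapsto D_z(x_1)\cdots D_z(x_s)\gamma(y).$$

\begin{prop}\label{p:contract}
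The map $\Theta(1,\gamma_0)$ is injective on the largest polynomial submodule of $X_s$.
\end{prop}

\begin{proof}
Let $\xi$ lie in this submodule, with $\Theta(1,\gamma_0)\xi=0$. We first show that
\begin{equation}\label{e:all}
\Theta(z,\gamma)\xi=0\qquad\text{for all $z$ and all }\gamma\in H.
\end{equation}
For $g\in GL(W)$ we have $g^{-1}\partial_{\varphi,i}\,g=\sum_jg_{ij}\partial_{\varphi,j}$, and therefore
\begin{equation}\label{e:equiv}
\Theta(g^{\mathsf T}zg,\gamma)=g^{-1}\,\Theta(z,g\gamma).
\end{equation}
An upper triangular $g$ multiplies $f$, and hence $\gamma_0$, by a scalar. So $\Theta(g^{\mathsf T}g,\gamma_0)\xi=0$ for such $g$. These matrices $g^{\mathsf T}g$ include all real positive definite matrices, so they are Zariski dense among the symmetric ones. Thus $\Theta(z,\gamma_0)\xi=0$ for all $z$. By \eqref{e:equiv}, the $\gamma$ which satisfy $\Theta(z,\gamma)\xi=0$ for all $z$ form a $GL(W)$-submodule of $H$. It contains $\gamma_0$, and $H\cong S_{\nu'}W$ is simple by skew Howe duality. This proves \eqref{e:all}.

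Suppose that $\xi\ne0$. Scalar matrices act on $X_s$ with degree $d-2s$, so $2s\le d$. Regard $\varphi\wedge\chi$ as $\varphi\otimes\chi-\chi\otimes\varphi$, and consider the embedding
$$\iota:X_s\to(E^*)^{\otimes2s}\otimes S_\nu E,\qquad x_1\cdots x_s\otimes y\mapsto\sum_{\pi\in\lie S_s}x_{\pi(1)}\otimes\dots\otimes x_{\pi(s)}\otimes y.$$
By complete reducibility and \S\ref{ss:gl}(a), there is a $GL(E)$-map
$$\beta:(E^*)^{\otimes2s}\otimes S_\nu E\to E^{\otimes(d-2s)}\qquad\text{with}\qquad\beta(\iota\xi)\ne0.$$
Let $\gamma:S_\nu E\to E^{\otimes2s}\otimes E^{\otimes(d-2s)}$ be its adjoint, so that $\beta(x\otimes y)$ is the contraction of $x$ with the first $2s$ factors of $\gamma(y)$. We view $\gamma$ as an element of $H$ by identifying $E^{\otimes d}$ with $(E\otimes w_1)\wedge\dots\wedge(E\otimes w_d)$.

Now take $z_{2i-1,2i}=z_{2i,2i-1}=1$ for $1\le i\le s$, and all other entries zero. Then $D_z(x)=C_1(x)+\dots+C_s(x)$, where $C_i(x)$ acts on $E^{\otimes d}$ by contracting $x$ with the factors in positions $2i-1$ and $2i$. These operators commute, and $C_i(x)C_i(x')$ kills $E^{\otimes d}$. So on $E^{\otimes d}$ we have
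$$D_z(x_1)\cdots D_z(x_s)=\sum_{\pi\in\lie S_s}C_1(x_{\pi(1)})\cdots C_s(x_{\pi(s)}).$$
This means that $\Theta(z,\gamma)\xi=\beta(\iota\xi)\ne0$, contrary to \eqref{e:all}.
\end{proof}

\subsection{Multiplicities}\label{ss:count}

\begin{prop}\label{p:NF}
There is a map $N(\lambda)\onto F(\lambda)$, and it is an isomorphism. The $\lie g$-module $N(\lambda)[s]$ is given by the right side of (1).
\end{prop}

\begin{proof}
Let $\lie l$ be the sum of $\lie h$ and the root spaces of the $\epsilon_i-\epsilon_j$ with $i,j\le k$. It preserves $E$, maps onto $\lie{gl}(E)$, and preserves the line $\C_\sigma=\C v_\sigma$. Let $\lie a=\bigoplus_{\alpha\in\Phi}\C x^-_\alpha$. The weights of $\Lambda^2E^*$ are the elements of $-\Phi$. Hence $x\mapsto x|_E$ identifies the $\lie l$-modules $\lie a$ and $\Lambda^2E^*$, and it kills $\lie h$ and all other root spaces. Positive root vectors outside $\lie l$ kill $E$, so
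\begin{equation}\label{e:levi}
\text{$\lie l$-highest weight vectors in $\Lambda(E\otimes W)\otimes v_\sigma$ are killed by $\lie n^+$.}
\end{equation}
It follows that $f\otimes v_\sigma$ satisfies the defining relations of $N=N(\lambda)$. This gives the map.

We next bound the multiplicities in $N[s]$ from above. Taking brackets with $\lie h\otimes t$ gives $x^-_{\alpha,r}v=0$ for $\alpha\notin\Phi$ and $r\ge1$. Each $\epsilon_i+\epsilon_j\in\Phi$ is a sum of two positive roots outside $\Phi$, namely $\epsilon_i,\epsilon_j$ in type $B$ and $\epsilon_i-\epsilon_n,\epsilon_j+\epsilon_n$ in type $D$. So the ideal $t^2\lie g[t]$ kills $v$, and hence kills $N$. Thus $N[s]$ is a quotient of $S^s(\lie g)\otimes V(\lambda)$ and is finite-dimensional. The PBW theorem gives
$$N[s]=U(\lie n^-)(\lie a\otimes t)^sv.$$
Since $U(\lie l)v\cong S_\nu E\otimes\C_\sigma$, the action of $\lie a\otimes t$ defines an $\lie l$-map $X_s\otimes\C_\sigma\to N[s]$. It induces a surjection of $\lie h$-modules
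$$\big(X_s/(\lie n^-\cap\lie l)X_s\big)\otimes\C_\sigma\longrightarrow N[s]/\lie n^-N[s].$$
The weights on the two sides, with their multiplicities, are the highest weights of the simple summands of $X_s\otimes\C_\sigma$ and of $N[s]$. By \eqref{e:dom}, every simple summand of $N[s]$ is therefore of the form $V(\rho+\sigma)$ with $\rho$ a partition, and
$$[N[s]:V(\rho+\sigma)]\le[X_s:S_\rho E].$$

The composite $X_s\otimes\C_\sigma\to N[s]\to F(\lambda)$ is $\Theta(1,\gamma_0)\otimes1$, up to a nonzero scalar. By Proposition \ref{p:contract} it is injective on the space of highest weight vectors of weight $\rho+\sigma$, for every partition $\rho$. By \eqref{e:levi}, the image of $N[s]$ then contains $V(\rho+\sigma)$ at least $[X_s:S_\rho E]$ times. So the bound is attained and $N[s]$ embeds in $F(\lambda)$. The image of $N[s]$ lies in exterior degree $d-2s$, so $N\to F(\lambda)$ is injective. Finally, \S\ref{ss:gl}(c) gives
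\[[X_s:S_\rho E]=[S^s(\Lambda^2E)\otimes S_\rho E:S_\nu E]=\sum_\eta c^\nu_{\rho\eta}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

(a) By Proposition \ref{p:NF}, the generator of $F(m_i\omega_i)$ satisfies the relations of $M(m_i\omega_i)$. By construction, $F(\lambda)\cong F(m_1\omega_1)\odot\dots\odot F(m_n\omega_n)$. Together with \eqref{e:NMT}, this gives
$$N(\lambda)\onto M(\lambda)\onto T(\lambda)\onto F(\lambda).$$
The composite is an isomorphism by Proposition \ref{p:NF}. Hence so is each map, and (1) follows.

(b) Theorem \ref{t:class}, Corollary \ref{c:rel} and Lemma \ref{l:support} give $N(\lambda)\onto L(\bl)$. It remains to prove that $L(\bl)\onto F(\lambda)$.

List the factors of $\bl$ as in Lemma \ref{l:blocks}. In type $D$, let each factor be a block. In type $B$, the exponents of the factors at node $i$ lie between the exponents of $a_iq_i^{-m_i}$ and $a_iq_i^{m_i}$, and these intervals are disjoint by \eqref{e:link}. So the factors at node $n$ are consecutive. Group them into blocks $\bo_{n,c,2}$, with at most one factor left over, and let every remaining factor be a block.

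Let $\bmu$ be a block, of weight $\mu$. It is monotonic on a path with one node, so Corollary \ref{c:rel} and Lemma \ref{l:support} give $F(\mu)\cong N(\mu)\onto L(\bmu)$. This map is an isomorphism. Indeed, either $\mu$ is a fundamental spin weight and $F(\mu)=V(\mu)$ is simple, or $\mu=\varpi_l$ and $\dim F_l\le\dim L(\bmu)$ by Proposition \ref{p:columns}. Lemma \ref{l:blocks} now gives
\[L(\bl)\onto F(\mu_1)\odot\dots\odot F(\mu_p)\cong F(\lambda),\]
where $\mu_1,\dots,\mu_p$ are the weights of the blocks.\qed

\subsection{Closed formulas}

The following corollary contains the character formulas of \cite{M} for all three cases listed in the introduction.

\begin{cor}\label{c:closed}
(a) Suppose that $\nu=p_1\varpi_1+p_2\varpi_2+p_3\varpi_3$. Then
\begin{equation}\label{e:three}
M(\lambda)[s]\cong\bigoplus V\big(\lambda+(r_1-r_2)\varpi_1+(r_2-r_3)\varpi_2-(r_1+r_2)\varpi_3\big),
\end{equation}
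where the sum is over $(r_1,r_2,r_3)\in\Z_{\ge0}^3$ with
$$r_1+r_2+r_3=s,\qquad r_2\le p_1,\qquad r_3\le p_2,\qquad r_1+r_2\le p_3.$$
Here $p_i=m_i$ for a non-spin node $i$, and $p_n=\lfloor m_n/2\rfloor$ in type $B$. If $k=2$, then $p_3=0$ and the terms in $\varpi_3$ are omitted.

(b) Suppose that $\lie g$ is of type $D$ and $\supp(\lambda)\subseteq\{n-2,n-1,n\}$. Then
$$M(\lambda)[s]\cong\bigoplus V\Big(\lambda-\sum_jr_j(\epsilon_{n-2j-1}+\epsilon_{n-2j})\Big),$$
where the sum is over $m_{n-2}\ge r_1\ge\dots\ge r_{\lfloor(n-2)/2\rfloor}\ge0$ with $\sum r_j=s$.
\end{cor}

\begin{proof}
(a) Since $\nu$ has at most three parts, the number $\sum_\eta c^\nu_{\rho\eta}=[X_s:S_\rho E]$ may be computed with $\dim E=3$. Then $S^s(\Lambda^2E^*)\cong S^sE\otimes\det^{-s}$. By Pieri's rule, $X_s$ is multiplicity free with highest weights $\nu+(r_1,r_2,r_3)-(s,s,s)$, where $\sum r_i=s$, $r_2\le p_1$ and $r_3\le p_2$. Such a weight is a partition exactly when $r_1+r_2\le p_3$.

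(b) Here $\nu$ is a rectangle with $n-2$ rows of length $m_{n-2}$. So $c^\nu_{\rho\eta}$ is $1$ if $\rho$ is the complement of $\eta=(r_1,r_1,r_2,r_2,\dots)$ in $\nu$, and is $0$ otherwise.
\end{proof}

\subsection{Multiple minimal affinizations}\label{ss:mult}

Let $\lie g$ be of type $D_n$. In this subsection $\nu$, $\sigma$, $N(\lambda)$ and $F(\lambda)$ are formed with $k=n-1$. Following \cite{MP}, we call $\bl$ as in \eqref{e:strings} \emph{coherent} if a single choice of the $a_i$ satisfies \eqref{e:link} on both of the paths $(1,\dots,n-2,n-1)$ and $(1,\dots,n-2,n)$, or on both of their reverses. Let $\lambda'$ be the part of $\lambda$ supported on the non-spin nodes, and $\bl''$ the part of $\bl$ supported on the spin nodes. The next result is due to Moura \cite{M} for $n=4$; see \cite{N2} for general $n$.

\begin{prop}
If $\bl\in\mathcal P_\A^{++}$ is coherent, then $L(\bl)\cong N(\lambda)\cong M(\lambda')\odot L(\bl'')$. Its graded pieces are given by the right side of (1).
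\end{prop}

\begin{proof}
Corollary \ref{c:rel}, applied to the two paths, gives $N(\lambda)\onto L(\bl)$. By \eqref{e:link}, the strings of factors at the two spin nodes begin, or end, at the same exponent. So in Lemma \ref{l:blocks} we may form $\min(m_{n-1},m_n)$ blocks $\bo_{n-1,c}\bo_{n,c}$ and let every other factor be a block.

Each block $\bmu$ is coherent, so $F(\mu)\cong N(\mu)\onto L(\bmu)$. For a single factor this is an isomorphism, as in \S\ref{ss:proof}. For a pair, both parts of Theorem \ref{t:cyclic} apply and give $V_q(\bmu)\cong V_q(\bo_{n-1,c})\otimes V_q(\bo_{n,c})$. Hence
$$\dim L(\bmu)\ge4^{n-1}=\sum_{s\ge0}\binom{2n}{n-1-2s}\ge\dim F_{n-1},$$
and the map is again an isomorphism. Therefore $L(\bl)\onto F(\lambda)$, and Proposition \ref{p:NF} gives $L(\bl)\cong N(\lambda)\cong F(\lambda)$ together with the multiplicities. The same applies to $\bl''$, which is coherent. Finally, $F(\lambda)\cong F(\lambda')\odot F(\lambda-\lambda')$, and $F(\lambda')\cong M(\lambda')$ by \S\ref{ss:proof}.
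\end{proof}

If $n=4$ and all $m_i>0$, every minimal affinization is coherent up to a diagram automorphism \cite[Theorem 6.1]{CP3}. Its graded character is then given by the right side of \eqref{e:three}, with $\varpi_3=\omega_3+\omega_4$ and $(p_1,p_2,p_3)=(m_1,m_2,\min(m_3,m_4))$. After relabeling the nodes and exchanging $r_1$ with $r_2$, this is formula (2) of \cite{M}.

\end{document}
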